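\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,amscd,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{theorem}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\frako}{\mathfrak{o}}
\newcommand{\hO}{\widehat{\mathcal{O}}}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\DeclareMathOperator{\FIsoc}{\mathbf{F-Isoc}}
\DeclareMathOperator{\PhiIsoc}{\mathbf{\Phi-Isoc}}
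\DeclareMathOperator{\Cts}{Cts}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Drinfeld's lemma for $F$-isocrystals over arbitrary perfect fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when Drinfeld's lemma holds for convergent or overconvergent $F$-isocrystals on an absolute product of connected varieties, possibly singular, over perfect fields of characteristic $p$. The category of isocrystals with partial Frobenius structures is the tensor product of the categories of $F$-isocrystals on the factors if and only if no two of the base fields share an infinite algebraic extension of $\FF_p$. In all other cases, some absolutely irreducible object of rank $2$ is not a subquotient of an external product. The failure comes entirely from the base fields, and we prove a relative product formula which needs no hypothesis on them.
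\end{abstract}

\maketitle

A product $X = X_1 \times_{\FF_p} \cdots \times_{\FF_p} X_n$ carries commuting partial Frobenius maps $\varphi_1,\dots,\varphi_n$. Drinfeld's lemma \cite{drinfeld}, \cite[Lecture~4]{aws} describes the finite \'etale covers of $X$ equivariant for these maps in terms of the product of the groups $\pi_1(X_i)$. Kedlaya \cite{ked} introduced their $p$-adic counterparts, the convergent and overconvergent \emph{$\Phi$-isocrystals}, for $X_i$ smooth over a perfect field $k_i$. His main theorem asserts that an absolutely irreducible $\Phi$-isocrystal is an external product of $F$-isocrystals. Kedlaya and Xu \cite{kx} proved the stronger statement that the map of Tannakian groups
\begin{equation} \label{eq:product}
\pi(X) \to \pi(X_1) \times \cdots \times \pi(X_n) \tag{D}
\end{equation}
is an isomorphism, for geometrically connected varieties over a finite field which in the convergent case are also smooth. They point out that it is not clear how to obtain a Tannakian statement over general perfect fields.

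In this paper we settle this question for all perfect base fields and all connected varieties, with no smoothness assumption. The convergent, overconvergent and partially overconvergent cases are treated together. The answer turns on the following condition:
\begin{equation} \label{eq:star}
\text{for $i \neq j$, no infinite algebraic extension of $\FF_p$ embeds in both $k_i$ and $k_j$.} \tag{$*$}
\end{equation}
It says that $S := \Spec(k_1 \otimes_{\FF_p} \cdots \otimes_{\FF_p} k_n)$ has finitely many connected components. For example, it holds if $k_1$ is arbitrary and the other $k_i$ are perfect closures of finitely generated fields. Our results, collected in Theorem~\ref{T:main}, are as follows.
\begin{itemize}
\item
The map \eqref{eq:product} is an isomorphism if and only if \eqref{eq:star} holds. In that case every $\Phi$-isocrystal, irreducible or not, is a quotient of an external product.
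\item
If \eqref{eq:star} fails, there is an absolutely irreducible $\Phi$-isocrystal of rank $2$ which is not a subquotient of any external product (Theorem~\ref{T:counterexample}).
\item
For arbitrary $k_i$, the map \eqref{eq:product} is faithfully flat, and is the base change of the corresponding map for $S$. Every $\Phi$-isocrystal is a quotient of an external product tensored with an object pulled back from $S$ (Theorem~\ref{T:slices}).
\item
For arbitrary $k_i$, a $\Phi$-isocrystal is a quotient of an external product if and only if its fiber over one product of closed points decomposes by slopes, in the sense of Definition~\ref{D:pure}.
\end{itemize}

The second item shows that the main theorem of \cite{ked} needs a hypothesis on the base fields; see Remark~\ref{R:correction}. For $k_1 = k_2 = \overline{\FF}_p$ the obstruction is easy to describe. The ring $W(k_1 \otimes k_2)$ contains an element $x$ with $\varphi_1(x) = x+1$ and $\varphi_2(x) = x-1$, so the recurrence
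\[
\psi(x+1) + \psi(x-1) = p^{-2} x\, \psi(x)
\]
defines a $\Phi$-isocrystal of rank $2$. The Bessel values $\psi(m) = J_m(2p^2)$ solve this recurrence and tend to $0$ both as $m \to +\infty$ and as $m \to -\infty$. This is incompatible with a Dieudonn\'e--Manin decomposition. The example is a $p$-adic relative of the nonuniformly hyperbolic cocycles attached to limit-periodic Schr\"odinger operators, as in \cite{avila}.

We take from \cite{ked} the use of the diagonal Frobenius and of slices, and from \cite{kx} the plan of pushing forward to one factor; the latter also underlies the K\"unneth formulas of \cite{lazda-pal, daddezio}. Our use of the finite generation of compact $p$-adic groups follows \cite{xue, hrs}. The main new step is to cut out the relevant spaces of horizontal sections by linear equations, and to show that such equations automatically have constant rank (Lemma~\ref{L:closed}). This takes the place of slope filtrations and of restriction to dense open subsets, which is why singularities do no harm.

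\section{Products of perfect fields}

We begin with the algebra of the base.

\begin{defn}
Throughout, let $k_1,\dots,k_n$ be perfect fields of characteristic $p$ and put
\[
K_i := W(k_i)[p^{-1}], \quad R := k_1 \otimes_{\FF_p} \cdots \otimes_{\FF_p} k_n, \quad S := \Spec R, \quad K := W(R)[p^{-1}].
\]
Thus $K = K_1 \hot_{\QQ_p} \cdots \hot_{\QQ_p} K_n$. Let $\varphi_i$ be the Frobenius of the $i$-th factor and put $\varphi := \varphi_1 \cdots \varphi_n$. For $m \in \ZZ^n$ put $\varphi^m := \varphi_1^{m_1} \cdots \varphi_n^{m_n}$.
\end{defn}

\begin{remark} \label{R:banach}
Over a discretely valued field, every Banach space has an orthonormal basis for an equivalent norm, and every closed subspace has a closed complement \cite[\S 10]{schneider}. Hence an element of $B_1 \hot B_2$ vanishes if it is killed by $\mu \otimes 1$ for all continuous linear forms $\mu$ on $B_1$. It follows that $\hot$ preserves kernels and jointly injective families of maps.
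\end{remark}

\begin{lemma} \label{L:simple}
\begin{enumerate}
\item[(a)] Let $V$ be an $\FF_p$-vector space and $k$ a field of characteristic $p$. Any $k$-subspace of $V \otimes k$ stable under the Frobenius of $k$ is spanned by its intersection with $V$.
\item[(b)] An ideal of $R$ or of $K$ stable under $\varphi_2,\dots,\varphi_n$ is zero or the unit ideal.
\item[(c)] A nonzero submodule of $K^r$ stable under $\varphi_2,\dots,\varphi_n$ contains a nonzero element of $K_1^r$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (a) we may pass to a quotient and assume that the intersection with $V$ is zero. If the subspace is nonzero, choose a nonzero element of minimal support in a basis of $V$, scaled to have one coordinate $1$. By minimality it is fixed by Frobenius, a contradiction.

Applying (a) $n-1$ times gives (b) for $R$. If $I$ is a nonzero stable ideal of $K$, the image of $I \cap W(R)$ in $R$ is nonzero and stable, so $I$ meets $1 + pW(R)$. For (c), choose a minimal support of a nonzero element. By (b), some element with this support has a coordinate equal to $1$. It is then fixed by $\varphi_2,\dots,\varphi_n$, so lies in $K_1^r$.
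\end{proof}

\begin{lemma} \label{L:components}
\begin{enumerate}
\item[(a)] The connected components of $S$ are normal and integral. They are finite in number if and only if \eqref{eq:star} holds.
\item[(b)] If $U \subseteq S$ is open and nonempty, then finitely many of the sets $(\varphi^m)^{-1}(U)$ with $m \in \ZZ_{\geq 0}^n$ cover $S$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $k_i^0$ be the algebraic closure of $\FF_p$ in $k_i$. As $k_i$ is geometrically integral and geometrically normal over $k_i^0$, the fibers of $S \to \Spec \bigotimes_i k_i^0$ are normal and integral. The target is the profinite set $(\prod_i \Gal(k_i^0/\FF_p))/\widehat{\ZZ}$, which is therefore $\pi_0(S)$. For a prime $q$, the $q$-part of its order is the product of the $q$-parts of the degrees $[k_i^0:\FF_p]$, with one largest term omitted. This yields (a). In (b), the complement of the union of all the sets in question is defined by a stable nonzero ideal, so is empty by Lemma~\ref{L:simple}.
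\end{proof}

\section{$\Phi$-isocrystals on varieties}

To allow singularities, we describe isocrystals by means of enlargements, following Ogus \cite{ogus}.

\begin{defn}
For each $i$, let $X_i \subseteq Y_i$ be an open immersion of separated $k_i$-schemes of finite type, with $X_i \neq \emptyset$. Let $X \subseteq Y$ be their product over $\FF_p$. The \emph{convergent} case is $Y_i = X_i$, and the \emph{overconvergent} case is $Y_i$ proper. We suppress $Y$ from the notation when possible. Put $X' := X_2 \times_{\FF_p} \cdots \times_{\FF_p} X_n$.

Fix a finite affine open cover of each $Y_i$, and for each member $U$ a finite cover of $U \cap X_i$ by principal open subsets $D(h)$ of $U$. We call the pairs $(U,h)$, their products over $i$, and their base changes \emph{charts}. Our results hold for any such choice.
\end{defn}

\begin{defn}
An \emph{enlargement} is a triple $T = (A,g,z)$ in which $A$ is a $p$-adically complete, $p$-torsion-free $W(R)$-algebra, $g \in A$, and $z\colon \Spec (A/p)_{\mathrm{red}} \to Y$ is an $S$-morphism which, for some chart $(U,h)$, lands in $U$ and carries $D(g)$ into $D(h)$. A morphism $T' \to T$ is a $W(R)$-algebra map $A \to A'$ compatible with $z,z'$ and carrying $D(g')$ into $D(g)$ modulo $p$. Put
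\[
\hO(T) := A[g^{-1}]^\wedge[p^{-1}], \qquad \cO(T) := A[g^{-1}]^\dagger[p^{-1}],
\]
where $A[g^{-1}]^\dagger$ consists of the sums $\sum_{j \geq 0} p^j a_j g^{-m(j+1)}$ in the $p$-adic completion, with $a_j \in A$ and $m \geq 0$. We call $T$ \emph{convergent} if $g=1$. Every $T$ receives a morphism from the convergent enlargement $\widehat{T} := (A[g^{-1}]^\wedge,1,z)$.

Let $\varphi_i T$ be the enlargement obtained by composing both $z$ and the $W(R)$-structure with $\varphi_i$. Products of enlargements of different factors are formed using $\hot_{\ZZ_p}$ and the product of the elements $g$.
\end{defn}

\begin{remark} \label{R:hensel}
The rings $A[g^{-1}]$ and $A[g^{-1}]^\dagger$ agree modulo powers of $p$, and the usual power series for lifting inverses and idempotents converge in the latter. Hence elements of $\cO(T)$ which generate the unit ideal of $\hO(T)$ generate the unit ideal of $\cO(T)$, and idempotents of $A[g^{-1}]/p$ lift to $\cO(T)$.
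\end{remark}

\begin{defn}
An \emph{isocrystal} $\cE$ assigns functorially to each enlargement $T$ a finite projective $\cO(T)$-module $\cE(T)$, in such a way that $\cE(T) \otimes \cO(T') \cong \cE(T')$ for each $T' \to T$. A \emph{$\Phi$-isocrystal} is an isocrystal with commuting natural isomorphisms $F_i\colon \cE(\varphi_i T) \to \cE(T)$ for $i=1,\dots,n$. These form a rigid tensor category $\PhiIsoc(X,Y)$, written $\FIsoc(X,Y)$ if $n=1$. The category $\PhiIsoc(X,X)$ is obtained by using only convergent enlargements. An object of $\PhiIsoc(S) := \PhiIsoc(S,S)$ is a finite projective $K$-module with commuting $\varphi_i$-semilinear bijections $F_i$.
\end{defn}

\begin{defn}
We use three kinds of special enlargements.

For a chart $(U,h)$ of $Y_i$, fix a presentation $U = \Spec W(k_i)[t_1,\dots,t_d]/(p,f_1,\dots,f_r)$ and a polynomial $g$ lifting $h$. For $e \geq 1$, the $p$-adic completion of $W(k_i)[t, f_1^e/p,\dots,f_r^e/p]$, together with $g$, is an enlargement of $X_i$. Products of these over $i$ are the \emph{tubes} of level $e$. There are finitely many tubes of level $1$, and we call an enlargement \emph{narrow} if it maps to one of them.

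Given perfect extensions $\ell_i/k_i$ and $x_i \in X_i(\ell_i)$, the \emph{product point} $x = x_1 \times \cdots \times x_n$ is the convergent enlargement with ring $W(\ell_1 \otimes \cdots \otimes \ell_n)$.

A \emph{point} is a convergent enlargement whose ring is the valuation ring $\frako_\Omega$ of a complete algebraically closed extension $\Omega$ of $\QQ_p$. A point \emph{of} $T$ is a point with a morphism to $T$; equivalently, it is a continuous homomorphism $\hO(T) \to \Omega$.
\end{defn}

\begin{lemma} \label{L:enlargements}
\begin{enumerate}
\item[(a)] Every enlargement $T$ maps to a tube, and $\varphi^j T$ is narrow for $j \gg 0$. If $T$ is narrow, so is $\varphi_i T$.
\item[(b)] Every proper ideal of $\hO(T)$ vanishes at some point of $T$. If $T$ is a tube or a product point, only the zero element vanishes at all points.
\item[(c)] Every point maps to a product point.
\end{enumerate}
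\end{lemma}
\begin{proof}
For (a), lift $z^*(t)$ to $a \in A^d$. Each $f(a)$ is nilpotent modulo $p$, and $f^\sigma(a^p) \equiv f(a)^p \pmod p$, where $\sigma$ is the Frobenius on coefficients.

The first part of (b) holds for any commutative Banach algebra. The second holds for product points because $\bigotimes \ell_i$ is reduced. For a tube, $\hO(T)$ is a completed tensor product of reduced affinoid algebras, each of which injects into the product of its residue fields at maximal ideals. By Remark~\ref{R:banach} we reduce to a completed tensor product of finite extensions of the $K_i$. This is finite \'etale over $K$, so the claim follows from the case of $K$.

For (c), let $\ell$ be the residue field of $\Omega$. The map $W(k_i) \to \frako_\Omega$ corresponds to a map $k_i \to \frako_{\Omega^\flat}$. Since $\Omega^\flat$ is algebraically closed, lifting a transcendence basis extends this to a section $\ell \to \frako_{\Omega^\flat}$ of the residue map. The resulting $n$ maps $W(\ell) \to \frako_\Omega$ give the desired morphism.
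\end{proof}

By (a), a Frobenius-equivariant morphism defined on narrow enlargements extends uniquely to all enlargements; this is Dwork's trick.

\begin{remark}
For $n=1$, the tubes exhaust Berthelot's tube of $U$ in affine space, and $\cO(T)$ is the ring of sections of $j^\dagger \cO$. Evaluating on tubes and their self-products identifies our isocrystals with coherent $j^\dagger\cO$-modules with overconvergent stratification, so $\FIsoc(X,Y)$ is the usual category \cite{lestum}. In the same way, for $k_i = \FF_p$ we recover the categories of \cite{kx}. For smooth $X_i$, ours is the site-theoretic form of the definitions by modules with connection in \cite[Definitions~4.3 and~11.1]{ked}.
\end{remark}

\section{Closed subfunctors}

We next give the criterion by which our isocrystals will be constructed.

\begin{defn}
A subfunctor $\cH$ of an isocrystal $\cV$ is \emph{closed} if for each $T$ there is a set $\Lambda \subseteq \cV(T)^\vee$ such that, for every $T' \to T$, the common kernel of $\Lambda$ on $\cV(T')$ is $\cH(T')$.
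\end{defn}

\begin{lemma} \label{L:closed}
Let $\cV$ be an isocrystal equipped with $F_2,\dots,F_n$. Let $\cH$ be a closed subfunctor with $F_i(\cH(\varphi_i T)) = \cH(T)$ for $i \geq 2$. Then $\cH$ and $\cV/\cH$ are isocrystals. Their ranks at a point depend only on the connected components of $X_1,\dots,X_n$ over which it lies.
\end{lemma}
\begin{proof}
For a point $\tau$, let $c(\tau)$ be the codimension of $\cH(\tau)$ in $\cV(\tau)$. For $T$ and $\Lambda$ as above, let $J_r(T)$ be the ideal generated by the $r \times r$ determinants $\det(\lambda_a(v_b))$ with $\lambda_a \in \Lambda$ and $v_b \in \cV(T)$. It vanishes at a point $\tau$ of $T$ if and only if $c(\tau) < r$.

Let $x$ be a product point. The functions on $x$ which vanish on $\{\tau : c(\tau) < r\}$ form an ideal stable under $\varphi_2,\dots,\varphi_n$ and containing $J_r(x)$. By Lemma~\ref{L:simple}, this set of points is empty or everything. So $c$ takes a single value $c(x)$ on the points of $x$. This value is unchanged by enlarging the $\ell_i$, and so depends only on the images of the $x_i$ in $X_i$.

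We check that $c(x)$ is unchanged by specializing one $x_i$. Realize the specialization by a $k_i$-morphism $\Spec \ell[[t]] \to X_i$ with $\ell$ perfect. Let $T$ be the product of the enlargement $W(\ell)[[t]]$ with the other $x_j$. The maps $W(\ell)[[t]] \to W(\ell)$ given by $t \mapsto p^a$ for $a \geq 1$ are jointly injective and lie over the special point. The map $W(\ell)[[t]] \to W(\ell((t))^{\mathrm{perf}})$ given by $t \mapsto [t]$ is injective and lies over the generic point. By Remark~\ref{R:banach} and Lemma~\ref{L:enlargements}(b), for either of these two points the inequality $c(x) < r$ is equivalent to $J_r(T) = 0$. By Lemma~\ref{L:enlargements}(c), it follows that $c(\tau)$ depends only on connected components.

Now let $T$ be a tube. By Remark~\ref{R:hensel}, the components of the $X_i$ split $\cO(T)$ into finitely many factors, on each of which $c$ is constant. On such a factor, $J_{c+1}(T) = 0$ and $J_c(T) = (1)$ by Lemma~\ref{L:enlargements}(b) and Remark~\ref{R:hensel}. These are Fitting ideals of $\cV(T)^\vee/\langle \Lambda \rangle$, so $\Lambda$ spans a direct summand of rank $c$. Hence $\cH(T)$ is a direct summand whose formation commutes with pullback along every $T' \to T$. As every enlargement maps to a tube, this proves the claims (for the rank of $\cV$ itself, take $\cH = 0$).
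\end{proof}

\begin{cor} \label{C:abelian}
The kernel, image and cokernel of a morphism of isocrystals commuting with $F_2,\dots,F_n$ are isocrystals. If the $X_i$ are connected, such a morphism is zero (resp.\ surjective) as soon as it is so at one point, and $\PhiIsoc(X,Y)$ is Tannakian over $\QQ_p$.
\end{cor}
\begin{proof}
The kernel is closed, with $\Lambda$ the image of the transpose, and the preceding proof shows that this image is a direct summand. In the connected case, evaluation at a point is thus exact and faithful. The endomorphisms of the unit object embed in the invariants of $W(\bigotimes \ell_i)[p^{-1}]$, which are $\QQ_p$.
\end{proof}

\begin{remark} \label{R:forms}
Closed subfunctors arise as follows. Let $T_1$ be a convergent enlargement of $X_1$ and $T'$ an enlargement of $X'$. A continuous linear form $\mu$ on $\cO(T_1)$ induces an $\cO(T')$-linear map $\mu \otimes 1\colon \cO(T_1 \times T') \to \cO(T')$, and these maps are jointly injective. Given an isocrystal $\cF$ on $X$, write $\cF(T_1 \times T')$ as a summand of a free module. We see that the vanishing of an element is tested by a set of $\cO(T')$-linear forms, and that the same forms serve after any pullback in $T'$.

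The same applies to enlargements $T$ of $\Spec k_1 \times X'$, using the product $T_1 \times_{k_1} T$ formed over $W(k_1)$ and $K_1$-linear forms $\mu$.
\end{remark}

\section{External products}

In this section the $X_i$ are connected. We use the theory of Tannakian categories and their tensor products from \cite{deligne}.

\begin{defn}
Fix a point, with field $\Omega$. Let $\pi(X)$ and $\pi(X_i)$ be the automorphism group schemes over $\Omega$ of the resulting fiber functors of $\PhiIsoc(X,Y)$ and $\FIsoc(X_i,Y_i)$. The external product $\cE_1 \boxtimes \cdots \boxtimes \cE_n$ is the tensor product of the pullbacks of the $\cE_i$. It defines a tensor functor on Deligne's tensor product over $\QQ_p$,
\begin{equation} \label{eq:functor}
\FIsoc(X_1,Y_1) \boxtimes \cdots \boxtimes \FIsoc(X_n,Y_n) \to \PhiIsoc(X,Y),
\end{equation}
which corresponds to \eqref{eq:product}. We call the objects in its essential image \emph{separable}.
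\end{defn}

\begin{lemma} \label{L:subobjects}
Let $\rho\colon X \to X'$ be the projection. Then $\rho^*$ is fully faithful on $\Phi$-isocrystals, and every subobject $\cD$ of $\rho^* \cE'$ is the pullback of a subobject of $\cE'$.
\end{lemma}
\begin{proof}
The second claim, applied to graphs, implies the first. Choose $x_1 \in X_1(\ell)$ with $\ell$ algebraically closed. Let $\cD'(T')$ consist of those $v \in \cE'(T')$ whose pullback lies in $\cD(x_1 \times T')$. By Remark~\ref{R:forms} and Lemma~\ref{L:closed}, $\cD'$ is a subobject of $\cE'$, and by Corollary~\ref{C:abelian} we have $\rho^* \cD' \subseteq \cD$. After dividing by $\cD'$, we must show that $\cD' = 0$ implies $\cD = 0$.

Let $x'$ be a product point of $X'$ and let $B$ be an open bounded $\ZZ_p$-submodule of $\cE'(x')$. Put $D := \cD(x_1 \times x') \cap (W(\ell) \hot B)$. This is $p$-adically complete and stable under the Frobenius $\varphi_1$ of $W(\ell)$. By Lemma~\ref{L:simple}(a), $D/p = \ell \otimes V$ for a subspace $V$ of $B/p$. So $\varphi_1 - 1$ is surjective on $D/p$, hence on $D$, and therefore each element of $V$ lifts to a fixed element of $D$. Such an element lies in $B \cap D \subseteq \cD'(x') = 0$. Thus $D = 0$.
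\end{proof}

\begin{cor} \label{C:surjective}
The map \eqref{eq:product} is faithfully flat. Thus \eqref{eq:functor} is fully faithful, and the separable objects are the subquotients of external products. Each is both a kernel and a cokernel of morphisms between external products.
\end{cor}
\begin{proof}
By Lemma~\ref{L:subobjects}, applied to one factor at a time, $\pi(X)$ surjects onto $\pi(X_1)$ and onto $\pi(X')$. By Goursat's lemma and induction on $n$, it suffices to show that if $\rho^* \cE'$ is also a pullback from $X_1$, then $\cE'$ is trivial. In that case the restriction of $\rho^*\cE'$ to $x_1 \times X'$ is generated by sections fixed by $F_2,\dots,F_n$. Applying any $\mu \otimes 1$ to one of them gives a morphism $\cO \to \cE'$. These sections therefore vanish modulo the largest trivial subobject of $\cE'$, which must then be all of $\cE'$. The remaining statements are formal.
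\end{proof}

\section{Restriction to the convergent category}

We next extend \cite[Lemma~11.2]{ked} to singular varieties, by a different argument. The input is the case $n=1$: for any open immersion $X \subseteq Y$ of varieties over a perfect field, $\FIsoc(X,Y) \to \FIsoc(X,X)$ is fully faithful. This is due to Kedlaya for $X$ smooth \cite[Theorem~4.2.1]{semi2} and to Caro in general \cite{caro}.

\begin{lemma} \label{L:basis}
Let $T = (A,g,z)$ be a tube. There are a topological basis $(e_j)$ of $A[g^{-1}]^\wedge$ over $W(R)$ and integers $w(j) \geq 0$ with the following property. Let $R'$ be a perfect $R$-algebra and $T_{R'}$ the completed base change of $T$ to $W(R')$. Then $\sum c_j e_j \in \hO(T_{R'})$ lies in $\cO(T_{R'})$ if and only if for some $m \geq 1$,
\begin{equation} \label{eq:decay}
v_p(c_j) \geq w(j)/m - m \quad \text{for all } j.
\end{equation}
\end{lemma}
\begin{proof}
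Suppose first that $n=1$. Choose $e_j \in g^{-w(j)}A$ so that for each $d$, those with $w(j) \leq d$ give a basis of the image of $g^{-d}A$ in $A[g^{-1}]/p$. As $A$ is noetherian, some $g^b$ with $b \geq 1$ kills the $g$-power torsion of $A/p$. Hence any element of $g^{-d}A$ is a $W(k_1)$-linear combination of the $e_j$ with $w(j) \leq d$, plus an element of $pg^{-d-b}A$. By iteration, its coefficients satisfy
\[
v_p(c_j) \geq \max\{0, (w(j)-d)/b\}.
\]
For general $n$, take products of the basis elements and maxima of the weights and of the constants $b$. The same estimate holds, and persists after base change. It shows that \eqref{eq:decay} is necessary. Sufficiency follows by grouping the terms according to $v_p(c_j)$.
\end{proof}

\begin{theorem} \label{T:fully faithful}
The restriction functor $\PhiIsoc(X,Y) \to \PhiIsoc(X,X)$ is fully faithful.
\end{theorem}
\begin{proof}
Let $\cE \in \PhiIsoc(X,Y)$ and let $v$ be a section of $\cE$ on convergent enlargements fixed by the $F_i$. Call an affine open $\Spec R'$ of $S$ \emph{good} if $v(\widehat{T}) \in \cE(T)$ whenever the $W(R)$-structure of $T$ extends to $W(R')$. Using internal Homs, it suffices to show that $S$ is good. By Dwork's trick, goodness may be tested on the base changes of the tubes of level $1$.

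On each of these finitely many tubes, write $\cE$ as a summand of a free module and expand the coordinates of $v$ as in Lemma~\ref{L:basis}. Let $S_m$ be the set of $s \in S$ at which the images of all the coefficients in $W(\kappa(s))[p^{-1}]$ satisfy \eqref{eq:decay}. It is closed, being defined by the vanishing of certain Witt components. As $S$ is reduced, an affine open is good if and only if it lies in some $S_m$.

The case $n=1$, applied to the fibers $(X_s,Y_s)$ with the diagonal Frobenius $F_1 \cdots F_n$, shows that $S = \bigcup_m S_m$. Some $S_m$ has nonempty interior. Otherwise we could choose a decreasing sequence of nonempty affine opens $U_m$ with $U_m \cap S_m = \emptyset$, and its intersection would be nonempty by compactness of the constructible topology. So there is a nonempty good open set. Its preimages under the $\varphi_i$ are good because $v$ is invariant. By Lemma~\ref{L:components}(b), $S$ is a finite union of good opens, and so equals some $S_m$.
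\end{proof}

\section{Products of points}

We now study $\PhiIsoc(S)$.

\begin{remark} \label{R:inputs}
We use Drinfeld's lemma in two forms \cite[Lemma~4.2.6, Theorem~4.2.12]{aws}.
\begin{enumerate}
\item[(i)] If $\ell$ is algebraically closed and $Z$ is an affine $\FF_p$-scheme, then a finite \'etale cover of $\Spec \ell \times Z$ isomorphic to its pullback by the Frobenius of $\ell$ comes from $Z$.
\item[(ii)] Finite \'etale covers of $S$, with commuting actions of the $\varphi_i$ composing to the canonical action of $\varphi$, are equivalent to finite continuous $\prod_i \Gal(\overline{k}_i/k_i)$-sets.
\end{enumerate}
We also use three facts, going back to Katz \cite{katz}, about $F$-isocrystals over a perfect ring \cite[Lemmas~6.2, 6.8, 6.11]{ked}. The locus where the Newton polygon lies on or above a given one is closed. If the polygon is constant, there is a unique decomposition into isoclinic summands. Unit-root objects are equivalent to pro-\'etale $\QQ_p$-local systems. Under this equivalence, \emph{lattices} (that is, $\ZZ_p$-local systems spanning the given one) correspond to finite projective lattices over the Witt ring on which Frobenius is bijective.
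\end{remark}

\begin{lemma} \label{L:lattice}
Every $M \in \PhiIsoc(S)$ is a direct sum of objects which are isoclinic for the diagonal Frobenius. Every $\QQ_p$-local system $\LL$ on $S$ has a lattice.
\end{lemma}
\begin{proof}
The closed Newton strata are stable under the $\varphi_i$, so the polygon is constant by Lemma~\ref{L:simple}. The resulting decomposition is preserved by the $F_i$ because it is unique.

The lattices in $\LL$ form an \'etale sheaf, which has sections \'etale locally \cite[\S 6.8]{bs}. Where it has a section, it is a filtered union of finite \'etale schemes. On a component of $S$, which is normal and integral, its sections therefore agree with its sections over the generic point. The latter exist by compactness of the Galois group. A section over a component spreads to an open and closed neighborhood, and we conclude by compactness of $\pi_0(S)$.
\end{proof}

For $M$ diagonally unit-root with local system $\LL$ and lattice $\LL_0$, the $F_i$ carry $\varphi^{m*}\LL_0$ onto another lattice, denoted $\LL_m$, for each $m \in \ZZ^n$.

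\begin{theorem} \label{T:rigidity}
If $k_1 \subseteq \ell$ are algebraically closed, then $\PhiIsoc(S) \to \PhiIsoc(S \times_{k_1} \ell)$ is an equivalence.
\end{theorem}
\begin{proof}
Sections fixed by the diagonal Frobenius are sections of the local system attached to the unit-root summand. They are unaffected by this base extension, which preserves $\pi_0$ of every $k_1$-scheme. This gives full faithfulness, even for morphisms commuting only with the diagonal Frobenius.

An isoclinic $M$ is a summand of $(M \otimes D^\vee) \otimes D$, where $D$ is pulled back through the first factor from an $F$-isocrystal over $\FF_p$ of the same slope. So it suffices to descend a diagonally unit-root $M$, and hence to descend each $\LL_0/p^j$. For this it is enough to trivialize $\LL_0/p^j$ by a finite \'etale cover pulled back from $\Spec(k_2 \otimes \cdots \otimes k_n)$. By a limit argument, we may replace $k_2,\dots,k_n$ by their algebraic closures. We also rename $\ell$ as $k_1$.

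For $B \subset \ZZ^n$ finite and $\gamma \in \pi_0(S)$, let $d_B(\gamma)$ be the order of the monodromy group of $\bigoplus_{m \in B} \LL_m/p^j$ on the component $S_\gamma$. The function $d_B$ is locally constant. Indeed, the sheaf is defined over finitely generated subfields $\kappa_i \subset k_i$, and $\prod_i \Aut(k_i/\kappa_i)$ has open orbits on $\pi_0(S)$.

Moreover $d_B(\gamma)$ is bounded independently of $B$ and $\gamma$. Let $G \subseteq \GL_r(\ZZ_p)$ be the monodromy group of $\LL_0$ on $S_\gamma$. Each $\LL_m/p^j$ is given by a continuous homomorphism $G \to \GL_r(\ZZ/p^j)$. The number of these is bounded, because the number of topological generators of a closed subgroup of $\GL_r(\ZZ_p)$ is bounded in terms of $r$ and $p$ \cite[\S 5.1]{ddms}.

Choose $B$ and $\gamma$ maximizing $d_B(\gamma)$. Then for all $\gamma$ in a nonempty open set, the minimal Galois cover $P_\gamma \to S_\gamma$ trivializing $\LL_m/p^j$ for $m \in B$ does so for all $m \in \ZZ^n$. By Lemma~\ref{L:components}(b), we may enlarge $B$ so that this holds for every $\gamma$.

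Each $P_\gamma$ is a component of the scheme of bases of $\bigoplus_{m \in B} \LL_m/p^j$ over $S_\gamma$. It spreads to an open and closed subscheme over a neighborhood, whose fibers over nearby $\gamma'$ are the $P_{\gamma'}$ because $d_B$ is locally constant. We thus obtain a finite \'etale $P \to S$ restricting to $P_\gamma$ for all $\gamma$. The covers $\varphi_1^* P$ and $P$ are isomorphic on each component, hence on $S$. Now apply Remark~\ref{R:inputs}(i).
\end{proof}

\begin{defn} \label{D:pure}
An object $M \in \PhiIsoc(S)$ is \emph{pure of slope} $\lambda \in \QQ^n$ if, for a norm defining its Banach topology, there is a constant $c$ with
\[
|F_i^a v| \leq c\, p^{-a\lambda_i} |v| \qquad (1 \leq i \leq n,\ a \in \ZZ,\ v \in M).
\]
We say that $M$ \emph{decomposes by slopes} if it is a direct sum of pure objects. Slopes add under tensor products, and there are no nonzero morphisms between pure objects of different slopes.
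\end{defn}

\begin{theorem} \label{T:points}
An object of $\PhiIsoc(S)$ is separable if and only if it decomposes by slopes. If \eqref{eq:star} holds, then every object has these properties.
\end{theorem}
\begin{proof}
External products decompose by slopes, by the Dieudonn\'e--Manin theorem. Hence so do kernels of morphisms between them.

Conversely, let $M$ be pure. After tensoring with an external product of isoclinic $F$-isocrystals, we may assume that its slope is $0$. Then $M$ is diagonally unit-root, and all $\LL_m$ lie between $p^c \LL_0$ and $p^{-c}\LL_0$ for some $c$. The index of $p^c\LL_0$ in $\sum_{m \in B} \LL_m$ is locally constant on $S$, and bounded independently of the finite set $B$. Maximizing it and using Lemma~\ref{L:components}(b) as above, we find $B$ for which this sum contains every $\LL_m$. It is then a lattice stable under all the $F_i^{\pm 1}$. By Remark~\ref{R:inputs}(ii), $M$ comes from a continuous representation $V$ of $\prod_i \Gal(\overline{k}_i/k_i)$. Let $V_i$ be the span of the image of the $i$-th group in $\operatorname{End}(V)$, with its left multiplication action. Then $V$ is a quotient of a sum of copies of $V_1 \otimes \cdots \otimes V_n$, so $M$ is separable.

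Now assume \eqref{eq:star}. By Lemma~\ref{L:lattice} and twisting, it remains to decompose a diagonally unit-root $M$ by slopes. Choose $b \geq 1$ so that each $\varphi_i^b$ fixes each of the finitely many components of $S$. On one component, let $V$ be a stalk of $\LL$ and $G \subset \GL(V)$ its compact monodromy group. After a choice of paths, the $F_i^b$ give elements $w_i \in \GL(V)$. They are well defined modulo $G$, normalize $G$, and commute modulo $G$.

For $y \in G \cup \{w_1,\dots,w_n\}$, the elements $w_i^a y w_i^{-a}$ with $a \in \ZZ$ lie in the compact set $Gy$. Hence $y$ preserves the decomposition of $V$ by the valuations of the eigenvalues of $w_i$. We get a $G$-stable decomposition $V = \bigoplus V_\lambda$ in which $w_i$ has eigenvalues of valuation $b\lambda_i$ on $V_\lambda$. On $V_\lambda$ the norm of $w_i^a$ is $O(p^{-ab\lambda_i})$ for $a \in \ZZ$. This estimate is unaffected by changing $w_i$ modulo $G$, so the decomposition is independent of choices. It therefore defines a decomposition of $\LL$ on all of $S$ which is preserved by the $F_i$. Applied to a lattice, the estimate shows that the corresponding summands of $M$ are pure.
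\end{proof}

\section{Slices}

We now reduce the general case to that of the base fields.

\begin{theorem} \label{T:slices}
Suppose that the $X_i$ are connected, and choose closed points $x_i \in X_i$. For $\cE \in \PhiIsoc(X,Y)$, regard $M := \cE(x_1 \times \cdots \times x_n)$ as an object of $\PhiIsoc(S)$ by restriction of scalars. Then there are $\cE_i \in \FIsoc(X_i,Y_i)$ and a surjection
\[
(\cE_1 \boxtimes \cdots \boxtimes \cE_n) \otimes M \to \cE.
\]
\end{theorem}

Here and below we omit pullbacks along projections. The proof is by induction on the number of $i$ with $Y_i \neq \Spec k_i$; if there are none, there is nothing to prove. After reordering, we may thus assume the following.

\begin{hypothesis}
For the rest of this section, $X_2,\dots,X_n$ are connected, and Theorem~\ref{T:slices} holds for $Z_\ell := \Spec \ell \times X'$ for every perfect field $\ell$. Put $Z := Z_{k_1}$. In the following lemmas $X_1$ need not be connected.
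\end{hypothesis}

\begin{lemma} \label{L:rigidity}
If $k_1 \subseteq \ell$ are algebraically closed, then base extension of $\Phi$-isocrystals from $Z$ to $Z_\ell$ is an equivalence.
\end{lemma}
\begin{proof}
Let $v$ be an invariant section of the base extension of an object $\cV$. Expand it in a topological basis of $W(\ell)$ over $W(k_1)$ containing $1$. The coefficients are sections of $\cV$ fixed by $F_2,\dots,F_n$. By Theorem~\ref{T:rigidity}, all but the coefficient of $1$ vanish over a product point of $X'$, so they vanish by Corollary~\ref{C:abelian}. This proves full faithfulness. By hypothesis and Theorem~\ref{T:rigidity}, every object on $Z_\ell$ is a quotient of one coming from $Z$. It is therefore the cokernel of a morphism between two such objects, and so descends.
\end{proof}

\begin{lemma} \label{L:slice}
Suppose that $k_1$ is algebraically closed and that there is an $\FF_p$-morphism $\xi\colon \Spec k_1 \to X'$. Then every $\cE \in \PhiIsoc(X,Y)$ is a quotient of $\cN \otimes \cH$ for some $\cN \in \FIsoc(X_1,Y_1)$ and some $\Phi$-isocrystal $\cH$ on $Z$.
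\end{lemma}
\begin{proof}
Let $\cN$ be the pullback of $\cE$ along the slice $(\mathrm{id},\xi)\colon X_1 \to X$, with the diagonal Frobenius, and put $\cF := \cN^\vee \otimes \cE$. We construct $\cH$ from sections of $\cF$ which are horizontal along $X_1$.

Let $T_\alpha$ run over the enlargements $\widehat{T}$ for $T$ a tube of $X_1$ of level $1$. The ring $\cO(T_\alpha)$ is a reduced affinoid algebra over $K_1$. Its topology is defined by the supremum norm \cite[Theorem~6.2.4/1]{bgr}, which is the maximum of the finitely many discrete absolute values in the Shilov boundary. We thus have a closed embedding
\[
\cO(T_\alpha) \to \prod_\beta \frako_{\alpha\beta}[p^{-1}],
\]
where the $\frako_{\alpha\beta}$ are finitely many complete discrete valuation rings with algebraically closed residue fields $\ell_{\alpha\beta}$. Fix a continuous $K_1$-linear retraction $r_\alpha$ of this embedding. Each $\frako_{\alpha\beta}$ is a narrow enlargement mapping both to $T_\alpha$ and to a geometric point $z_{\alpha\beta}$ of $X_1$, with ring $W(\ell_{\alpha\beta})$. By Lemma~\ref{L:rigidity}, the restriction of $\cF$ to $z_{\alpha\beta} \times X'$ is the base extension of a $\Phi$-isocrystal $\cV_{\alpha\beta}$ on $Z$. Put $\cV := \bigoplus \cV_{\alpha\beta}$.

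For an enlargement $T$ of $Z$, let $\cH(T)$ be the set of families
\[
v(T_1) \in \cF(T_1 \times_{k_1} T),
\]
indexed by the narrow convergent enlargements $T_1$ of $X_1$ and compatible with pullback, such that $v(z_{\alpha\beta}) \in \cV_{\alpha\beta}(T)$ for all $\alpha,\beta$. Such a family is determined by the $v(T_\alpha)$, hence by the $v(\frako_{\alpha\beta})$, hence by the $v(z_{\alpha\beta})$. So $\cH$ is a subfunctor of $\cV$.

We claim that it is closed. Write $\cF(T_\alpha \times_{k_1} T)$ as a summand of a free module. Applying $r_\alpha \otimes 1$ to the coordinates and projecting, we get an $\cO(T)$-linear retraction of
\[
\cF(T_\alpha \times_{k_1} T) \to \prod_\beta \cF(\frako_{\alpha\beta} \times_{k_1} T),
\]
and compatibly so over every $T' \to T$. Given $w \in \cV(T)$, let $w_\alpha$ be its image in the right side, and let $v_\alpha$ be the retraction of $w_\alpha$. Then $w \in \cH(T)$ if and only if two conditions hold. First, each $v_\alpha$ must map to $w_\alpha$. Second, for any morphisms $T_1 \to T_\alpha$ and $T_1 \to T_{\alpha'}$ with $T_1$ convergent, the pullbacks of $v_\alpha$ and $v_{\alpha'}$ must agree. By Remark~\ref{R:forms}, these conditions are the vanishing of a set of linear forms in $w$, and the same forms serve over every $T' \to T$. This proves the claim.

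For $i \geq 2$, $F_i$ carries $\cH(\varphi_i T)$ onto $\cH(T)$. By Lemma~\ref{L:closed}, $\cH$ is an isocrystal, and its values are direct summands of constant rank of those of $\cV$. For $v \in \cH(\varphi_1 T)$, consider the compatible family $T_1 \mapsto F_1(v(\varphi_1 T_1))$. The Frobenius of $W(\ell_{\alpha\beta})$ identifies $\varphi_1 z_{\alpha\beta}$ with $z_{\alpha\beta}$, so this family has value $F_1(v(z_{\alpha\beta})) \in \cV_{\alpha\beta}(T)$ at $z_{\alpha\beta}$. Thus $F_1$ carries $\cH(\varphi_1 T)$ into $\cH(T)$, and onto it by comparison of ranks. So $\cH$ is a $\Phi$-isocrystal.

A narrow convergent enlargement of $X$ has underlying enlargements $T_1$ of $X_1$ and $T$ of $Z$, and maps to $T_1 \times_{k_1} T$ by multiplication. Evaluation of families therefore defines an equivariant map $\cH \to \cF$ on narrow convergent enlargements. By Dwork's trick and Theorem~\ref{T:fully faithful}, it gives a morphism $\cN \otimes \cH \to \cE$ in $\PhiIsoc(X,Y)$.

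Let $T_0$ be the enlargement of $Z$ with ring $W(k_1)$ defined by $(\mathrm{id},\xi)$. The identity of $\cN$ is a compatible family in $\cF(T_1 \times_{k_1} T_0)$. Its value at $z_{\alpha\beta}$ is a Frobenius-invariant element of $\cV_{\alpha\beta}(T_0) \otimes_{W(k_1)} W(\ell_{\alpha\beta})$, so it lies in $\cV_{\alpha\beta}(T_0)$ by the Dieudonn\'e--Manin theorem. Thus $\mathrm{id}_{\cN} \in \cH(T_0)$, and $\cN \otimes \cH \to \cE$ is surjective along the slice. The slice lies over every component of $X_1$, so the cokernel vanishes by Lemma~\ref{L:closed}.
\end{proof}

To remove the hypotheses on $k_1$, we push forward in the other direction.

\begin{defn}
For $\cF \in \PhiIsoc(X,Y)$ and $T_1$ an enlargement of $X_1$, let $\Gamma(\cF)(T_1)$ be the $\cO(T_1)$-module of compatible families $v(T') \in \cF(T_1 \times T')$, indexed by the convergent enlargements $T'$ of $X'$ and fixed by $F_2,\dots,F_n$. The functor $\Gamma$ is left exact, and $F_1$ induces isomorphisms $\Gamma(\cF)(\varphi_1 T_1) \cong \Gamma(\cF)(T_1)$.
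\end{defn}

\begin{lemma} \label{L:pushforward}
For any $k_1$ and any $\cF \in \PhiIsoc(X,Y)$, we have $\Gamma(\cF) \in \FIsoc(X_1,Y_1)$.
\end{lemma}
\begin{proof}
Fix a product point $x'$ of $X'$. Assume first the hypotheses of Lemma~\ref{L:slice}. In this case we also show that the evaluation map $\Gamma(\cF) \to \cF$ of convergent $\Phi$-isocrystals on $X$ is injective. Applying that lemma twice and dualizing, we write $\cF$ as the kernel of a morphism between objects of the form $\cN \otimes \cH$. As $\Gamma(\cN \otimes \cH) = \cN \otimes \Gamma(\cH)$, we may assume that $\cF = \cH$ comes from $Z$.

Let $H$ be the $K_1$-space of convergent sections of $\cH$ on $Z$ fixed by $F_2,\dots,F_n$. For linearly independent $h_1,\dots,h_r \in H$, the map $\cO^r \to \cH$ is injective. Otherwise Lemma~\ref{L:simple}(c) would give a nontrivial $K_1$-linear combination vanishing at $\Spec k_1 \times x'$, and hence everywhere by Corollary~\ref{C:abelian}. So $H$ has a finite basis $h_1,\dots,h_r$, and it suffices to show that $\Gamma(\cH)(T_1) = \cO(T_1) \otimes_{K_1} H$.

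Choose continuous $K_1$-linear forms $\nu_j$ on $\cH(\Spec k_1 \times x')$ dual to the $h_j$. For $v \in \Gamma(\cH)(T_1)$, put $a_j := (1 \otimes \nu_j)(v(x')) \in \cO(T_1)$. For each continuous $K_1$-linear form $\mu$ on $\hO(T_1)$, the family $(\mu \otimes 1)(v)$ lies in $H$ and has coordinates $\mu(a_j)$. Hence $v = \sum a_j h_j$, as desired.

In general, choose $\ell/k_1$ algebraically closed and so large that $X'$ has an $\ell$-valued point. Let a subscript $\ell$ denote base extension in the first factor. Put $G := \Gamma(\cF)(T_1)$ and $G_\ell := \Gamma(\cF_\ell)(T_{1,\ell})$; the latter is finite projective over $\cO(T_{1,\ell})$. Choose a topological basis $(\epsilon_\beta)$ of $W(\ell)$ over $W(k_1)$ with $\epsilon_0 = 1$. Taking coefficients gives $\cO(T_1)$-linear maps $s_\beta\colon G_\ell \to G$ and $s_\beta\colon \cO(T_{1,\ell}) \to \cO(T_1)$.

By the injectivity proved above and Corollary~\ref{C:abelian}, the Banach module $G_\ell \otimes \hO(T_{1,\ell})$ is a closed subspace of $\cF_\ell(\widehat{T}_{1,\ell} \times x')$. There we have $v = \sum_\beta \epsilon_\beta s_\beta(v)$ for $v \in G_\ell$. So $G$ generates a dense submodule of $G_\ell \otimes \hO(T_{1,\ell})$, and hence finitely many $w_j \in G$ generate all of it. By Remark~\ref{R:hensel} they generate $G_\ell$.

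Choose linear forms $\lambda_j$ on $G_\ell$ with $v = \sum \lambda_j(v) w_j$. For $v \in G$, applying $s_0$ gives $v = \sum s_0(\lambda_j(v)) w_j$. Thus $G$ is finite projective. The surjection $G \otimes \cO(T_{1,\ell}) \to G_\ell$ is injective, as one sees by applying all the $s_\beta$. Finally, compatibility with pullback in $T_1$ may be checked after extension to $\ell$, because $\cO(T_1)$ is always a module summand of $\cO(T_{1,\ell})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:slices}]
Define a $\Phi$-isocrystal $\cC$ on $Z$ by $\cC(T) := \cE(x_1 \times_{k_1} T)$, and put $\cE_1 := \Gamma(\cC^\vee \otimes \cE)$. By Lemma~\ref{L:pushforward} and Theorem~\ref{T:fully faithful}, evaluation gives a morphism $\cE_1 \otimes \cC \to \cE$. The natural surjection $\cC|_{x_1 \times X'} \to \cE|_{x_1 \times X'}$ is an element of $\cE_1(x_1)$. So this morphism is surjective over $x_1$, and hence surjective. Now apply the induction hypothesis to $\cC$.
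\end{proof}

\section{A counterexample}

We next show that Theorem~\ref{T:points} requires \eqref{eq:star}. In this section $\Delta$ denotes an infinite procyclic group, viewed as a quotient of $\widehat{\ZZ}$.

\begin{lemma} \label{L:potential}
There are a continuous function $u\colon \Delta \to \QQ_p$ and a nonzero function $\psi\colon \ZZ \to \QQ_p$, tending to $0$ as $m \to \pm\infty$, such that
\[
\psi(m+1) + \psi(m-1) = u(m)\psi(m) \qquad (m \in \ZZ).
\]
\end{lemma}

If $\Delta$ surjects onto $\ZZ_p$, one may take $u(m) = p^{-2}m$ and $\psi(m) = J_m(2p^2)$. Indeed,
\[
J_m(2p^2) = (-1)^m J_{-m}(2p^2) = \sum_{a \geq 0} \frac{(-1)^a p^{2(m+2a)}}{a!\,(m+a)!} \in p^m \ZZ_p \qquad (m \geq 0),
\]
and $J_0(2p^2)$ is a unit. The general case is proved by interpolating at successive scales.

\begin{proof}
Choose orders $1 = N_0 \mid N_1 \mid \cdots$ of finite quotients of $\Delta$ with $q_j := N_{j+1}/N_j \geq 2$. Put
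\[
a_j := p^{j+1}, \qquad t_j := a_j + a_j^{-1}, \qquad [i]_j := \frac{a_j^{-i} - a_j^i}{a_j^{-1} - a_j}, \qquad h_j(y) := \frac{2[q_j-1]_j + y}{[q_j]_j}.
\]
Then $[i+1]_j + [i-1]_j = t_j [i]_j$, and $|[i]_j| = p^{(j+1)(i-1)}$ for $i \geq 1$. For a function $\chi$ on $N_j\ZZ$, put $D_j\chi(m) := \chi(m+N_j) + \chi(m-N_j)$. Extend a function $\chi$ on $N_{j+1}\ZZ$ to a function $I_j \chi$ on $N_j\ZZ$ by
\[
I_j\chi(m + iN_j) := \frac{[q_j-i]_j\, \chi(m) + [i]_j\, \chi(m+N_{j+1})}{[q_j]_j} \qquad (m \in N_{j+1}\ZZ,\ 0 \leq i \leq q_j).
\]
The new values have absolute value at most $|a_j| \sup|\chi|$. Let $U$ be a function on $N_{j+1}\ZZ$, and let $U'$ equal $h_j(U)$ on $N_{j+1}\ZZ$ and $t_j$ elsewhere on $N_j\ZZ$. Direct substitution gives
\begin{equation} \label{eq:renormalize}
(D_j - U')I_j\chi = \begin{cases} [q_j]_j^{-1}(D_{j+1} - U)\chi & \text{on } N_{j+1}\ZZ, \\ 0 & \text{elsewhere.} \end{cases}
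\end{equation}

Let $\delta$ be the characteristic function of $0$ and put $\psi_J := I_0 \cdots I_{J-1}\delta$. These functions have finite support, $\psi_J(0) = 1$, and $\sup|\psi_{J+1} - \psi_J| \leq |a_J|$. They converge uniformly to a nonzero $\psi$ tending to $0$ at $\pm\infty$.

Put $u_J(m) := (h_0 \circ \cdots \circ h_{j-1})(t_j)$, where $j \leq J$ is maximal with $N_j \mid m$. This function has period $N_J$. Put
\[
\varepsilon_J := p^{J+1} \prod_{j<J} |[q_j]_j|^{-1} \leq p^{J+1 - J(J+1)/2}.
\]
Since $|h_J(t_{J+1}) - t_J| \leq p^{J+1}$, we have $\sup|u_{J+1} - u_J| \leq \varepsilon_J$. So the $u_J$ converge uniformly to a continuous function $u$ on $\Delta$. Applying \eqref{eq:renormalize} repeatedly, starting from $U = t_J$ and $\chi = \delta$, gives $\sup|(D_0 - u_J)\psi_J| \leq \varepsilon_J$. Hence $D_0\psi = u\psi$.
\end{proof}

\begin{theorem} \label{T:counterexample}
Suppose that the $X_i$ are connected and that \eqref{eq:star} fails. Then there is an object of $\PhiIsoc(X,Y)$ of rank $2$, pulled back from $S$, which is not separable and which remains irreducible after every finite extension of the coefficient field $\QQ_p$.
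\end{theorem}
\begin{proof}
Suppose that $k_1$ and $k_2$ both contain the infinite algebraic extension $k$ of $\FF_p$, and put $\Delta := \Gal(k/\FF_p)$. The map $a \otimes b \mapsto (\gamma \mapsto \gamma(a)b)$ identifies $W(k \otimes k)$ with the ring $\Cts(\Delta,W(k))$ of continuous functions. Thus $K$ contains $\Cts(\Delta,\QQ_p)$, on which
\[
(\varphi_1 f)(\gamma) = f(\gamma+1), \qquad (\varphi_2 f)(\gamma) = f(\gamma-1), \qquad \varphi_i f = f \quad (i>2).
\]
Take $u,\psi$ as in Lemma~\ref{L:potential} and put $A := \left(\begin{smallmatrix} 0 & 1 \\ -1 & u \end{smallmatrix}\right)$. On $M := K^2$ define
\[
F_1(v) := A^{-1}\varphi_1(v), \qquad F_2(v) := \varphi_2(Av), \qquad F_i(v) := \varphi_i(v) \quad (i>2).
\]
These maps commute, since $F_1F_2 = \varphi_1\varphi_2 = F_2F_1$.

Restrict to a product of geometric points of the $X_i$. There, by the Dieudonn\'e--Manin theorem, any external product becomes a sum of objects of rank $1$ after a finite extension $L/\QQ_p$ of coefficients. So it suffices to show that for every $L$, the restriction of $M \otimes L$ has no subobject of rank $1$. By Theorem~\ref{T:rigidity}, we may assume that all the fields are $\overline{\FF}_p$. Then $K = \Cts(\widehat{\ZZ}^{n-1},K_2)$, with $\varphi_1$ translating the first coordinate.

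A subobject of rank $1$ would yield a complete field $\Omega$ and a continuous family of lines $\mathcal{L}_\gamma \subset \Omega^2$ for $\gamma \in \widehat{\ZZ}$, with $A(\gamma)\mathcal{L}_\gamma = \mathcal{L}_{\gamma+1}$. Choose a continuously varying basis of $\Omega^2$ whose first vector spans $\mathcal{L}_\gamma$. In these bases $A$ is upper triangular. The absolute values of its diagonal entries are locally constant on $\widehat{\ZZ}$, hence periodic on $\ZZ$.

The vectors $y_m := (\psi(m-1),\psi(m))$ satisfy $y_{m+1} = A(m)y_m$. They tend to $0$ as $m \to \pm\infty$, and by compactness so do their coordinates in the chosen bases. But a sequence $b_m$ of nonzero scalars with $|b_{m+1}/b_m|$ periodic cannot tend to $0$ in both directions. So the second coordinate of $y_m$ vanishes identically, and then so does the first. This contradicts $\psi \neq 0$.
\end{proof}

\begin{remark} \label{R:correction}
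For $X_1 = X_2 = \Spec \overline{\FF}_p$, the object $M$ contradicts the Dieudonn\'e--Manin decompositions of \cite[Theorem~7.3, Corollary~7.4]{ked}. The source of the discrepancy is the equivalence of (c) and (d) in \cite[Theorem~6.10]{ked}, which presumes that a continuous cocycle over $\pi_0(X)$ can be made constant. The three lemmas quoted in Remark~\ref{R:inputs} do not depend on that assertion.

The object $M$ also contradicts \cite[Theorems~10.8 and~11.6]{ked} when absolute irreducibility has its usual meaning. In \cite[Definition~4.5]{ked} that notion is tested by replacing the $F_i$ with powers, which on this disconnected $X$ decomposes even the unit object. The proof above shows equally that $M$ has no line subbundle stable under powers of the $F_i$.
\end{remark}

\section{The product formula}

We can now assemble the results.

\begin{theorem} \label{T:main}
For $i=1,\dots,n$, let $X_i \subseteq Y_i$ be an open immersion of separated schemes of finite type over a perfect field $k_i$ of characteristic $p$, with $X_i$ nonempty and connected.
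\begin{enumerate}
\item[(a)] The following square is cartesian, and its horizontal arrows are faithfully flat.
\[
\begin{CD}
\pi(X) @>>> \pi(X_1) \times \cdots \times \pi(X_n) \\
@VVV @VVV \\
\pi(S) @>>> \pi(\Spec k_1) \times \cdots \times \pi(\Spec k_n)
\end{CD}
\]
\item[(b)] Let $x$ be a product of closed points $x_i \in X_i$. An object $\cE \in \PhiIsoc(X,Y)$ is separable if and only if $\cE(x)$ decomposes by slopes.
\item[(c)] The following conditions are equivalent.
\begin{enumerate}
\item[(i)] The fields $k_1,\dots,k_n$ satisfy \eqref{eq:star}.
\item[(ii)] The functor \eqref{eq:functor} is an equivalence; that is, \eqref{eq:product} is an isomorphism.
\item[(iii)] With coefficients in $\overline{\QQ}_p$, every irreducible object of $\PhiIsoc(X,Y)$ is an external product of irreducible objects of the $\FIsoc(X_i,Y_i)$.
\end{enumerate}
\end{enumerate}
\end{theorem}
\begin{proof}
In (a), faithful flatness is Corollary~\ref{C:surjective}. It remains to show that the map $J(X) \to J(S)$ between the kernels of the horizontal arrows is an isomorphism. It is injective by Theorem~\ref{T:slices}.

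For surjectivity, we may assume that the fiber functor is given by a point of $x$, as any two fiber functors are locally isomorphic. Put $S' := \Spec \bigotimes_i \kappa(x_i)$. Then $\PhiIsoc(S')$ is the category of modules in $\PhiIsoc(S)$ over the \'etale algebra $\boxtimes_i\, W(\kappa(x_i))[p^{-1}]$. So $\pi(S')$ is the stabilizer in $\pi(S)$ of a point in the spectrum of the fiber of this algebra, and similarly $\pi(\Spec \kappa(x_i)) \subseteq \pi(\Spec k_i)$. Since $J(S)$ acts trivially on external products, $J(S') = J(S)$. As $J(S') \to J(S)$ factors through $J(X)$, this proves (a).

Purity is unaffected by restriction of scalars from $S'$ to $S$, so (b) follows from Theorems~\ref{T:points} and~\ref{T:slices}. In (c), these two theorems and Corollary~\ref{C:surjective} show that (i) implies (ii). The simple objects of a Deligne tensor product over an algebraically closed field are the external products of simple objects, so (ii) implies (iii). Finally, (iii) implies (i) by Theorem~\ref{T:counterexample}.
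\end{proof}

\begin{remark}
An isocrystal with commuting actions of $\varphi_1^a,\dots,\varphi_n^a$ is a summand of the restriction of a $\Phi$-isocrystal \cite[Remark~4.4]{ked}. Hence under \eqref{eq:star}, every $\Phi^a$-isocrystal is a quotient of an external product of $F^a$-isocrystals.
\end{remark}

\begin{thebibliography}{99}

\bibitem{avila}
A. Avila, On the spectrum and Lyapunov exponent of limit periodic Schr\"odinger operators, \textit{Comm. Math. Phys.} \textbf{288} (2009), 907--918.

\bibitem{bs}
B. Bhatt and P. Scholze, The pro-\'etale topology for schemes, \textit{Ast\'erisque} \textbf{369} (2015), 99--201.

\bibitem{bgr}
S. Bosch, U. G\"untzer, and R. Remmert, \textit{Non-Archimedean Analysis}, Springer, 1984.

\bibitem{caro}
D. Caro, Pleine fid\'elit\'e sans structure de Frobenius et isocristaux partiellement surconvergents, \textit{Math. Ann.} \textbf{349} (2011), 747--805; arXiv:0905.2210.

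\bibitem{daddezio}
M. D'Addezio, Slopes of $F$-isocrystals over abelian varieties, arXiv:2101.06257.

\bibitem{deligne}
P. Deligne, Cat\'egories tannakiennes, in \textit{The Grothendieck Festschrift, II}, Birkh\"auser, 1990, 111--195.

\bibitem{ddms}
J.D. Dixon, M.P.F. du Sautoy, A. Mann, and D. Segal, \textit{Analytic Pro-$p$ Groups}, second edition, Cambridge Univ. Press, 1999.

\bibitem{drinfeld}
V.G. Drinfeld, Langlands' conjecture for $\GL(2)$ over functional fields, in \textit{Proceedings of the International Congress of Mathematicians (Helsinki, 1978)}, 1980, 565--574.

\bibitem{hrs}
T. Hemo, T. Richarz, and J. Scholbach, A categorical K\"unneth formula for constructible Weil sheaves, arXiv:2012.02853.

\bibitem{katz}
N.M. Katz, Slope filtration of $F$-crystals, \textit{Ast\'erisque} \textbf{63} (1979), 113--163.

\bibitem{semi2}
K.S. Kedlaya, Semistable reduction for overconvergent $F$-isocrystals, II: A valuation-theoretic approach, \textit{Compos. Math.} \textbf{144} (2008), 657--672.

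\bibitem{aws}
K.S. Kedlaya, Sheaves, stacks, and shtukas, in \textit{Perfectoid Spaces: Lectures from the 2017 Arizona Winter School}, Amer. Math. Soc., 2019.

\bibitem{ked}
K.S. Kedlaya, Drinfeld's lemma for $F$-isocrystals, I, arXiv:2210.14866, version dated 30 January 2024.

\bibitem{kx}
K.S. Kedlaya and D. Xu, Drinfeld's lemma for $F$-isocrystals, II: Tannakian approach, arXiv:2210.14872.

\bibitem{lazda-pal}
C. Lazda and A. P\'al, A homotopy exact sequence for overconvergent isocrystals, arXiv:1704.07574.

\bibitem{lestum}
B. Le Stum, \textit{Rigid Cohomology}, Cambridge Univ. Press, 2007.

\bibitem{ogus}
A. Ogus, $F$-isocrystals and de Rham cohomology, II: Convergent isocrystals, \textit{Duke Math. J.} \textbf{51} (1984), 765--850.

\bibitem{schneider}
P. Schneider, \textit{Nonarchimedean Functional Analysis}, Springer, 2002.

\bibitem{xue}
C. Xue, Finiteness of cohomology groups of stacks of shtukas as modules over Hecke algebras, and applications, \textit{\'Epijournal G\'eom. Alg\'ebrique} \textbf{4} (2020).

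\end{thebibliography}

\end{document}
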